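\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{3mm}{3mm}\par\medskip}

\title{{\large\bf Multiple list colouring of planar graphs\\ by the pigeonhole principle}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhu showed that for every positive integer $m$, some planar graph fails to be
$(4m+\lfloor\frac{2m-1}{9}\rfloor,m)$-choosable. We derive this from one
application of the pigeonhole principle: seven vertices need $7m$ different
colours, and fewer are available. The same count gives the stronger bounds of
Xu and Zhu and of Chappell.
\end{abstract}

\noindent\textbf{Keywords:} multiple list colouring, planar graph, pigeonhole principle.

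\section{Introduction}

Suppose each vertex $w$ of a graph $G$ is given a list $L(w)$ of colours. An
{\em $m$-fold $L$-colouring} of $G$ selects $m$ colours from each list, with no
colour selected at both ends of an edge. The graph is {\em $(\ell,m)$-choosable}
if such a colouring exists whenever all lists have $\ell$ colours, or equivalently,
whenever all lists have at least $\ell$ colours. By the Four Colour Theorem and a
theorem of Alon, Tuza and Voigt \cite{ATV}, each planar graph is
$(4m,m)$-choosable for some $m$. Zhu \cite{Zhu} proved that no single $m$ serves
for all planar graphs, even when $\lfloor\frac{2m-1}{9}\rfloor$ colours are added
to every list. This note gives a simpler proof of that theorem, in the stronger
form due to Xu and Zhu \cite[Section 5]{XZ}.

\begin{theorem}\label{main}
If $m$ and $k$ are integers with $0\le 3k<m$, then some planar graph is not
$(4m+k,m)$-choosable. In particular, this holds for every $m\ge 1$ with
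$k=\lfloor\frac{2m-1}{9}\rfloor$.
\end{theorem}

For $m=1$ this is a theorem of Voigt \cite{Voigt}. Gutner \cite{Gutner} reproved
it by gluing together copies of a $9$-vertex graph. Zhu's proof for general $m$
uses copies of an $18$-vertex graph and two averaging steps. The shortest earlier
proof that we know, and the closest to ours, is that of Xu and Zhu, which uses
Gutner's graph. Their lists allow a colour to be used at several vertices. They
split the colours available at the central vertex into three classes, bound its
use of two classes by examining a triangle on either side, and add the three
estimates. Chappell \cite{Chappell} later relaxed the hypothesis $3k<m$ to
$5k<2m$ (we quote this result from \cite{HX}).

We keep Gutner's graph and the usual gluing, and change the lists and the
argument. Apart from the colours of two precoloured vertices, {\em every colour
is confined to one triangle}. No colour can then be used twice, so there is no
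need to follow which colours go to which vertex, and the proof is one inequality
for the total number of colours. When $m=1$ our lists are Gutner's, which he
checks by cases on the colour of the central vertex. Counting how often each
colour can be used is the idea behind Hall's condition of Hilton and Johnson
\cite{HJ}. It has been applied to other multiple list colouring problems by
Dvo\v{r}\'ak, Hu and Sereni \cite{DHS}, and by Gu and Xu \cite{GX}, who place
some of their colours on the triangles of a wheel.

\section{The proof of Theorem \ref{main}}

Fix $m$ and $k$ with $0\le 3k<m$. Draw five paths $uxv$, $uabv$, $uyv$, $ucdv$,
$uzv$ from left to right, and add the edges that complete the triangles
$$T_1=xab,\qquad T_2=aby,\qquad T_3=ycd,\qquad T_4=cdz.$$
This gives the plane graph $G$ of Figure \ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\coordinate (u) at (0,3);    \coordinate (v) at (0,-3);
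\coordinate (x) at (-6,0);   \coordinate (y) at (0,0);  \coordinate (z) at (6,0);
\coordinate (a) at (-3,0.9); \coordinate (b) at (-3,-0.9);
\coordinate (c) at (3,0.9);  \coordinate (d) at (3,-0.9);
\filldraw[fill=gray!20] (x)--(a)--(y)--(b)--cycle;
\filldraw[fill=gray!20] (y)--(c)--(z)--(d)--cycle;
\draw (u)--(x)--(v) (u)--(a)--(b)--(v) (u)--(y)--(v) (u)--(c)--(d)--(v) (u)--(z)--(v);
\foreach \w in {u,v,x,y,z,a,b,c,d} \fill (\w) circle (2.5pt);
\node[above] at (u) {$u$}; \node[below] at (v) {$v$};
\node[left] at (x) {$x$};  \node[right] at (z) {$z$};
\node at (0.25,0.45) {$y$};
\node at (-2.4,1) {$a$}; \node at (-2.4,-1) {$b$};
\node at (2.4,1) {$c$};  \node at (2.4,-1) {$d$};
\node at (-3.95,0) {$2m+k$}; \node at (-2.05,0) {$m$};
\node at (2.05,0) {$m+k$};   \node at (3.95,0) {$2m+k$};
\end{tikzpicture}
\caption{The graph $G$, with the number of colours placed on each $T_i$}
\label{fig}
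\end{figure}

\begin{lemma}\label{lem}
Let $L(u)=A$ and $L(v)=B$ be disjoint sets of $m$ colours. The other seven
vertices of $G$ can be given lists of at least $4m+k$ colours so that $G$ has no
$m$-fold $L$-colouring.
\end{lemma}

\begin{proof}
Place pairwise disjoint sets of new colours on $T_1,T_2,T_3,T_4$, of sizes
$$2m+k,\qquad m,\qquad m+k,\qquad 2m+k.$$
Give each of the seven vertices the colours of the triangles $T_i$ containing it,
together with $A$ if it is adjacent to $u$, and $B$ if it is adjacent to $v$.
Each of $x,y,z$ gets $(2m+k)+2m$ colours, and each of $a,b,c,d$ gets at least
$(3m+k)+m$.

In an $m$-fold $L$-colouring, $u$ takes all of $A$ and $v$ takes all of $B$, so
the seven vertices take only new colours. A new colour occurs only in the lists
of one triangle, so it is taken at most once. There are $6m+3k$ new colours, and
hence $7m\le 6m+3k$, contrary to $3k<m$.
\end{proof}

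To prove the theorem, give two vertices $u$ and $v$ disjoint lists of $4m+k$
colours. For every choice of $m$-sets $A\subseteq L(u)$ and $B\subseteq L(v)$,
attach a copy of $G$ at $u$ and $v$, and give its other seven vertices the lists
of Lemma \ref{lem} for $A$ and $B$. Since $u$ and $v$ lie on the outer face of
$G$, the copies can be drawn side by side, and the resulting graph is planar.
Whichever sets $A$ and $B$ are selected at $u$ and $v$, the copy attached for
that pair cannot be coloured. Theorem \ref{main} follows.

\section{A remark and some open problems}

The count above uses only that each new colour is confined to a clique. Applied
to a chain twice as long, it gives the best bound known to us. We have not seen
Chappell's proof, and claim no novelty for the graph below.

\begin{proposition}[Chappell \cite{Chappell}]\label{prop}
If $m$ and $k$ are integers with $0\le 5k<2m$, then some planar graph is not
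$(4m+k,m)$-choosable.
\end{proposition}

\begin{proof}
Draw a mirror image of $G$ to the right of $G$, sharing only $u$ and $v$, and join
$z$ to its image $z'$. The vertices $u$ and $v$ remain on the outer face. On the
cliques $T_1,T_2,T_3,T_4,zz',T_4',T_3',T_2',T_1'$, place pairwise disjoint sets
of new colours, of sizes
$$2m+k,\quad m,\quad m+k,\quad 2m,\quad k,\quad 2m,\quad m+k,\quad m,\quad 2m+k.$$
Form the lists from these sets and $A,B$ as in Lemma \ref{lem}. Each of the
fourteen vertices other than $u,v$ gets exactly $4m+k$ colours. Together they need
$14m$ different new colours, and there are only $12m+5k<14m$. Now glue copies at
$u$ and $v$ as before.
\end{proof}

Write $a(m)$ for the least $\ell$ such that all planar graphs are
$(\ell,m)$-choosable. As noted in \cite{Zhu}, Thomassen's proof \cite{Thomassen}
that planar graphs are $5$-choosable extends to $m$-fold colourings. With
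Proposition \ref{prop}, this gives
$$\left\lceil \frac{22m}{5}\right\rceil\le a(m)\le 5m.$$
We do not know whether the lower bound is the limit of the method.

\begin{question}
Is there a plane graph, with two precoloured vertices on its outer face, for
which placing colours on cliques and counting them succeeds for some $m$ and $k$
with $5k\ge 2m$?
\end{question}

An example with $m=2$ and $k=1$ would refute Zhu's conjecture \cite{Zhu} that
$a(2)\le 9$, which to our knowledge is still open.

\end{document}
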